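\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[UKenglish]{babel}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\zq}{\zeta_q}
\newcommand{\bb}{\bm{b}}
\newcommand{\zz}{\bm{z}}
\newcommand{\LL}{\bm{L}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tN}{\widetilde{N}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short route from double-scaled SYK correlators\\ to Weil--Petersson volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\em Abstract.} Okuyama's discrete volumes encode the correlators of a matrix model for the double-scaled SYK model. Do and Norbury proved that they are quasi-polynomials whose coefficients are built from $q$-zeta values, that they tend to the Weil--Petersson volumes as $q \to 1$, and that their top degree parts are the $q$-deformed Weil--Petersson volumes. We give a short proof of all three theorems. In an exponential coordinate, topological recursion becomes a residue formula for the discrete volumes themselves. Replacing $\sinh t$ by $t$ and sums by integrals turns this formula into Mirzakhani's recursion, and one induction shows that the replacement extracts the top degree part.

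\tableofcontents

\section{Introduction}

In his work on the double-scaled Sachdev--Ye--Kitaev (SYK) model, Okuyama attached a {\em discrete volume} $N^q_{g,n}(b_1, \ldots, b_n)$ to each genus $g$ and tuple of positive integers $b_1, \ldots, b_n$~\cite{oku23}. It depends on a parameter $q = e^{-\lambda}$, with $\lambda > 0$, through the $q$-zeta values
\[
\zq(2k) = \sum_{m=1}^\infty \frac{1}{a_m^{2k}}, \qquad \text{where } a_m = q^{-m/2} - q^{m/2}.
\]
For instance, if $b_1 + b_2$ is even and $B = b_1^2 + b_2^2$, then
\begin{equation} \label{eq:example}
N^q_{1,2}(b_1, b_2) = \frac{1}{2} \bigg[ \frac{B^2}{192} + \frac{\zq(2) B}{2} + 7 \zq(2)^2 + 5 \zq(4) \bigg] - \frac{B}{32} - \frac{\zq(2)}{2} +
\begin{cases}
\frac{1}{12}, & b_1, b_2 \text{ even}, \\[2pt]
\frac{5}{96}, & b_1, b_2 \text{ odd}.
\end{cases}
\end{equation}
The expression in square brackets does not depend on the parities. It becomes the Weil--Petersson volume $V_{1,2}(b_1, b_2)$ when $\zq$ is replaced by the Riemann zeta function.

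To state the general pattern, we represent $\zq(2k)$ by an indeterminate $p_k$ and grade the ring
\[
\Lambda_n = \bq[p_1, p_2, \ldots][b_1^2, \ldots, b_n^2] \qquad \text{by} \qquad \deg p_k = 2k, \quad \deg b_i = 1.
\]
Degrees of expressions in $q$-zeta values refer to this grading. Call $(g,n)$ {\em stable} if $g \geq 0$, $n \geq 1$ and $2g-2+n > 0$. An {\em even class} is a residue class of $(b_1, \ldots, b_n)$ modulo 2 on which $b_1 + \cdots + b_n$ is even. The subject of this paper is the following three theorems of Do and Norbury~\cite[Theorems~1.1--1.3]{do-nor25b}.

\begin{theorem} \label{thm:qzeta}
Let $(g,n)$ be stable. Then $N^q_{g,n}(b_1, \ldots, b_n)$ vanishes when $b_1 + \cdots + b_n$ is odd. On each even class, it is obtained by setting $p_k = \zq(2k)$ in an element of $\Lambda_n$ that is independent of $q$ and has degree exactly $6g-6+2n$.
\end{theorem}

\begin{theorem} \label{thm:limit}
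Let $(g,n)$ be stable. On each even class, the polynomial representing $N^q_{g,n}$ satisfies
\[
\lim_{\lambda \to 0} \lambda^{6g-6+2n} \, N^q_{g,n} \Big( \frac{L_1}{\lambda}, \ldots, \frac{L_n}{\lambda} \Big) = 2^{3-2g-n} \, V_{g,n}(L_1, \ldots, L_n),
\]
locally uniformly in $L_1, \ldots, L_n$, where $V_{g,n}$ is the Weil--Petersson volume.
\end{theorem}

The third theorem concerns the $q$-deformed Weil--Petersson volumes $V^q_{g,n}$ of~\cite{do-nor25a}, whose definition is recalled in Section~\ref{subsec:WP}.

\begin{theorem} \label{thm:top}
Let $(g,n)$ be stable. On each even class,
\[
N^q_{g,n}(b_1, \ldots, b_n) = 2^{3-2g-n} \, V^q_{g,n}(b_1, \ldots, b_n) + [\,\text{terms of degree less than } 6g-6+2n\,].
\]
\end{theorem}

The restriction to even classes is implicit in~\cite{do-nor25b}. It is necessary, since the discrete volume is zero on the other classes.

Theorem~\ref{thm:limit} was conjectured by Okuyama and also proved by Giacchetto, Maity and Mazenc~\cite{gia-mai-maz25}. They deduce it from a discrete analogue of Mirzakhani's recursion, in which lengths are summed against kernels defined by contour integrals. Do and Norbury work instead with the correlation differentials. They truncate the spectral curve and run separate inductions for the pole structure, for the terms that mix the two branch points, and for the limit. They return to volumes using theorems of Norbury--Scott~\cite{nor-sco13} and Eynard--Orantin~\cite{eyn-ora07b}, and they reach Theorem~\ref{thm:top} through an auxiliary spectral curve. More recently, Ahmed, Naskar and Saraswat interpreted that curve as the spectral edge of the model~\cite{ahm-nas-sar26}. Ahmed and Naskar proved related top degree identities for a supersymmetric curve, treating $q$-zeta values as weighted indeterminates and recording the branch point used at each step~\cite{ahm-nas26}.

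Our proof compares two formulas. The discrete volumes satisfy a recursion of the form
\[
N^q_{g,n} = \Res_{t=0} \, \frac{\sinh(b_1 t)}{b_1} \, \frac{E(\sinh t)}{2 \sinh^2 t} \, \big[ \text{sums of earlier volumes} \big] \, \dd t
\]
for an explicit power series $E$, while Mirzakhani's recursion and its $q$-deformation both read
\[
V_{g,n} = \Res_{t=0} \, \frac{\sinh(L_1 t)}{L_1} \, \frac{E(t)}{2 t^2} \, \big[ \text{integrals of earlier volumes} \big] \, \dd t.
\]
If $t$ is given degree $-1$, then the second formula is the top degree part of the first, up to a power of 2. A single degree count therefore yields quasi-polynomiality, the degree and the top degree part together. No auxiliary curve or analysis of mixed poles is needed, and the limit $q \to 1$ is taken only in the numbers $\lambda^{2k} \zq(2k)$. The results we quote are the basic properties of topological recursion in Section~\ref{subsec:TR} and Mirzakhani's recursion in Section~\ref{subsec:WP}.

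Several ingredients have precedents. The grading, the series $E$, and the idea that top degree terms obey a recursion of their own are due to Do and Norbury. The first formula is a close relative of the recursion in~\cite{gia-mai-maz25}, which is also extracted from topological recursion. The difference is that we keep it as a local residue. The second formula is a partial inverse Laplace transform of the one in~\cite{eyn-ora07b}. Comparing discrete and continuous Laplace transforms is a familiar device in the enumeration of lattice points in moduli spaces~\cite{che92,nor10,cha-mul-saf11}.

Section~\ref{sec:background} fixes the definitions. Theorems~\ref{thm:qzeta} and~\ref{thm:limit} are proved in Section~\ref{sec:discrete} and Theorem~\ref{thm:top} in Section~\ref{sec:top}. Appendix~\ref{app:example} recovers equation~\eqref{eq:example} as a check.

\section{Background} \label{sec:background}

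Throughout, $S = \{2, \ldots, n\}$, and a bold letter with subscript $I \subseteq S$ denotes the variables indexed by $I$. Terms of negative genus are zero. We will need the formal series
\begin{equation} \label{eq:E}
E(t) = \exp \bigg( \sum_{k=1}^\infty \frac{p_k}{k} (2t)^{2k} \bigg) = \sum_{i=0}^\infty e_i \, t^{2i} = 1 + 4p_1 t^2 + 8(p_1^2 + p_2) t^4 + \cdots.
\end{equation}
Taking logarithms shows that its specialisations at $p_k = \zq(2k)$ and $p_k = \zeta(2k)$ are, respectively, the Taylor series of
\begin{equation} \label{eq:products}
E_q(t) = \prod_{m=1}^\infty \bigg( 1 - \frac{4t^2}{a_m^2} \bigg)^{-1} \qquad \text{and} \qquad \frac{2\pi t}{\sin 2\pi t} = \prod_{m=1}^\infty \bigg( 1 - \frac{4t^2}{m^2} \bigg)^{-1}.
\end{equation}

\subsection{Topological recursion on Okuyama's spectral curve} \label{subsec:TR}

In the normalisation of~\cite{do-nor25b}, Okuyama's spectral curve is
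\[
x(z) = z + z^{-1}, \qquad y(z) = \frac{z - z^{-1}}{2} \prod_{m=1}^\infty \frac{(1-q^m z^2)(1-q^m z^{-2})}{(1-q^m)^2}.
\]
The $m$th factor of the product equals $1 - (z-z^{-1})^2/a_m^2$. Hence, in the coordinate $z = e^{-t}$,
\begin{equation} \label{eq:ydx}
y \, \dd x = - \frac{2 \sinh^2 t}{E_q(\sinh t)} \, \dd t.
\end{equation}
Topological recursion~\cite{che-eyn06,eyn-ora07a} defines correlation differentials $\omega_{g,n}$ from this curve as follows.

\begin{itemize}
\item {\em Base case and kernel.} Set
\[
\omega_{0,2}(z_1, z_2) = \frac{\dd z_1 \, \dd z_2}{(z_1 - z_2)^2}, \qquad K(z_1, z) = \bigg( \frac{1}{z - z_1} - \frac{1}{z^{-1} - z_1} \bigg) \frac{\dd z_1}{4 \, y(z) \, \dd x(z)}.
\]
\item {\em Recursion.} For stable $(g,n)$, set
\begin{multline} \label{eq:TR}
\omega_{g,n}(z_1, \zz_S) = \sum_{\alpha = \pm 1} \Res_{z = \alpha} K(z_1, z) \bigg[ \omega_{g-1,n+1}(z, z^{-1}, \zz_S) \\
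+ \sum_{\substack{g_1 + g_2 = g \\ I \sqcup J = S}}^{\circ} \omega_{g_1,|I|+1}(z, \zz_I) \, \omega_{g_2,|J|+1}(z^{-1}, \zz_J) \bigg],
\end{multline}
where $\circ$ means that terms of type $(0,1)$ are omitted.
\end{itemize}

We use the standard facts that a stable $\omega_{g,n}$ is symmetric and rational, with poles only at $z_i = \pm 1$~\cite{eyn-ora07a}. It does not matter that $y$ is not rational, since each $\omega_{g,n}$ depends on only finitely many Taylor coefficients of $y$ at $\pm 1$. This dependence is continuous, so one obtains the same differentials by truncating the product and passing to the limit, as in~\cite{do-nor25b}. Since $K(z_1^{-1}, z) = -K(z_1, z)$, a stable $\omega_{g,n}$ changes sign when $z_1$ is inverted, and by symmetry when any one variable is inverted.

The discrete volumes are defined by the expansion, valid for $|z_i| < 1$,
\begin{equation} \label{eq:N}
\omega_{g,n}(z_1, \ldots, z_n) = \sum_{b_1, \ldots, b_n = 1}^\infty N^q_{g,n}(b_1, \ldots, b_n) \prod_{i=1}^n b_i z_i^{b_i-1} \, \dd z_i.
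\end{equation}

\subsection{Weil--Petersson volumes and their \texorpdfstring{$q$}{q}-deformation} \label{subsec:WP}

Let $V_{g,n}(L_1, \ldots, L_n) > 0$ be the Weil--Petersson volume of the moduli space of genus $g$ hyperbolic surfaces with geodesic boundaries of lengths $L_1, \ldots, L_n$. Mirzakhani proved that these volumes are polynomials in $L_1^2, \ldots, L_n^2$, determined as follows~\cite{mir07}. We use the orbifold normalisation of $V_{1,1}$, as in~\cite{do13}.

\begin{itemize}
\item {\em Base cases.} We have $V_{0,3} = 1$ and $V_{1,1}(L_1) = \frac{1}{48} L_1^2 + \frac{1}{2} \zeta(2)$.

\item {\em Recursion.} Let $H(x,y) = (1 + e^{(x+y)/2})^{-1} + (1 + e^{(x-y)/2})^{-1}$. For $2g-2+n \geq 2$,
\begin{align}
\frac{\partial}{\partial L_1} L_1 V_{g,n}(L_1, \LL_S) ={}& \frac{1}{2} \int_0^\infty \!\!\! \int_0^\infty xy \, H(x+y, L_1) \bigg[ V_{g-1,n+1}(x, y, \LL_S) \notag \\
& \qquad\qquad + \sum_{\substack{g_1 + g_2 = g \\ I \sqcup J = S}}^{\mathrm{stable}} V_{g_1,|I|+1}(x, \LL_I) \, V_{g_2,|J|+1}(y, \LL_J) \bigg] \dd x \, \dd y \notag \\
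&+ \frac{1}{2} \sum_{j=2}^n \int_0^\infty x \big[ H(x, L_1 + L_j) + H(x, L_1 - L_j) \big] V_{g,n-1}(x, \LL_{S \setminus \{j\}}) \, \dd x. \label{eq:mirzakhani}
\end{align}

\item {\em Moments.} For $k \geq 0$,
\begin{equation} \label{eq:moments}
\int_0^\infty \frac{x^{2k+1}}{(2k+1)!} \, H(x,y) \, \dd x = \sum_{i=0}^{k+1} e_i \, \frac{y^{2k+2-2i}}{(2k+2-2i)!}.
\end{equation}
Here $e_i$ takes the value $(2^{2i+1} - 4) \zeta(2i)$, which is the coefficient of $t^{2i}$ in $2\pi t / \sin 2\pi t$. By equation~\eqref{eq:products}, this is the specialisation of $e_i$ obtained by sending each $p_j$ to $\zeta(2j)$.
\end{itemize}

Do and Norbury define $V^q_{g,n}$ by the same recursion, with $\zeta(2)$ replaced by $\zq(2)$ in the base case and $H$ replaced by
\begin{equation} \label{eq:Hq}
H_q(x,y) = \sum_{m=1}^\infty c_m \, e^{-a_m x/2} \cosh(a_m y/2), \qquad \text{where } c_m = (-1)^{m-1} q^{m^2/2} (q^{m/2} + q^{-m/2}).
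\end{equation}
This kernel is regarded as a power series in $y$ and is integrated one coefficient at a time~\cite{do-nor25a,do-nor25b}.

\section{Discrete volumes} \label{sec:discrete}

\subsection{A residue formula}

For stable $(g,n)$, define transforms in the first argument and in the first two arguments by
\begin{align*}
\tN_{g,n}(t; b_2, \ldots, b_n) &= \sum_{\beta=1}^\infty \beta \, N^q_{g,n}(\beta, b_2, \ldots, b_n) \, e^{-\beta t}, \\
\tN_{g,n}(t, t; b_3, \ldots, b_n) &= \sum_{\beta, \beta'=1}^\infty \beta \beta' \, N^q_{g,n}(\beta, \beta', b_3, \ldots, b_n) \, e^{-(\beta + \beta') t}.
\end{align*}
By equation~\eqref{eq:N}, these converge for $\operatorname{Re} t > 0$ to rational functions of $e^{-t}$, which we identify with their Laurent series at $t = 0$. For any family $F$ of such transforms and $2g-2+n \geq 2$, write
\begin{multline} \label{eq:R}
\cR_{g,n}[F] = F_{g-1,n+1}(t, t; \bb_S) + \sum_{\substack{g_1 + g_2 = g \\ I \sqcup J = S}}^{\mathrm{stable}} F_{g_1,|I|+1}(t; \bb_I) \, F_{g_2,|J|+1}(t; \bb_J) \\
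+ 2 \sum_{j=2}^n \cosh(b_j t) \, F_{g,n-1}(t; \bb_{S \setminus \{j\}}).
\end{multline}

\begin{proposition} \label{prop:residue}
For stable $(g,n)$, the discrete volume $N^q_{g,n}$ vanishes when $b_1 + \cdots + b_n$ is odd. When the sum is even, we have $N^q_{0,3} = 1$ and $N^q_{1,1}(b_1) = \frac{1}{48} b_1^2 + \frac{1}{2} \zq(2) - \frac{1}{12}$, and for $2g-2+n \geq 2$,
\begin{equation} \label{eq:discrete}
N^q_{g,n}(b_1, \bb_S) = \Res_{t=0} \, \frac{\sinh(b_1 t)}{b_1} \, \frac{E_q(\sinh t)}{2 \sinh^2 t} \, \cR_{g,n}[\tN] \, \dd t.
\end{equation}
\end{proposition}

\begin{proof}
Negating all variables preserves $\omega_{0,2}$ and $K$. It therefore preserves every $\omega_{g,n}$ and interchanges the two residues in equation~\eqref{eq:TR}. It also multiplies $\prod z_i^{b_i-1} \dd z_i$ by $(-1)^{b_1 + \cdots + b_n}$. So the two residues contribute opposite amounts to $N^q_{g,n}$ when the sum is odd, and equal amounts when it is even.

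Now compute the residue at $z = 1$ on a small circle, with $z = e^{-t}$ and $|z_i| < \frac{1}{2}$. The integrand is holomorphic in the $z_i$, so we may first extract the coefficient of $b_i z_i^{b_i-1} \dd z_i$ for each $i$. This has the following effect on the factors of equation~\eqref{eq:TR}.
\begin{align*}
K(z_1, z) &\longmapsto \frac{z^{-b_1} - z^{b_1}}{4 b_1 \, y \, \dd x} = - \frac{\sinh(b_1 t)}{b_1} \, \frac{E_q(\sinh t)}{4 \sinh^2 t \; \dd t} \\
\omega_{0,2}(z^{\pm 1}, z_j) &\longmapsto \mp e^{\pm b_j t} \, \dd t \\
\omega_{h,|I|+1}(z^{\pm 1}, \zz_I) &\longmapsto \mp \tN_{h,|I|+1}(t; \bb_I) \, \dd t \\
\omega_{g-1,n+1}(z, z^{-1}, \zz_S) &\longmapsto - \tN_{g-1,n+1}(t, t; \bb_S) \, \dd t^2
\end{align*}
The first two lines come from the geometric series and equation~\eqref{eq:ydx}. The last two apply to stable differentials, and follow from equation~\eqref{eq:N}, the change of sign under inversion, and $\dd z / z = -\dd t$. Thus, for $2g-2+n \geq 2$, the square bracket in equation~\eqref{eq:TR} becomes $-\cR_{g,n}[\tN] \, \dd t^2$. Doubling the residue gives equation~\eqref{eq:discrete}.

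For $(g,n) = (0,3)$ and $(1,1)$, the same calculation applies with $\cR_{g,n}[\tN]$ replaced by $2 \cosh((b_2 - b_3) t)$ and $1/(4 \sinh^2 t)$, respectively. The resulting residues are $1$ and $\frac{1}{8} \big( \frac{1}{6} b_1^2 + 4 \zq(2) - \frac{2}{3} \big)$.
\end{proof}

\subsection{Counting degrees}

We now write down the continuous counterpart of equation~\eqref{eq:discrete}. For a polynomial $f$ that is even in each argument, define $\widehat{f}(t; \ldots)$ and $\widehat{f}(t, t; \ldots)$ by applying the linear map
\[
\beta^{2k} \longmapsto \int_0^\infty \beta^{2k+1} e^{-\beta t} \, \dd \beta = \frac{(2k+1)!}{t^{2k+2}}
\]
to its first argument and to its first two arguments, respectively. Define $U_{g,n} \in \Lambda_n$ by $U_{0,3} = 1$, $U_{1,1} = \frac{1}{48} b_1^2 + \frac{1}{2} p_1$ and, for $2g-2+n \geq 2$,
\begin{equation} \label{eq:continuous}
U_{g,n}(b_1, \bb_S) = \Res_{t=0} \, \frac{\sinh(b_1 t)}{b_1} \, \frac{E(t)}{2 t^2} \, \cR_{g,n}[\widehat{U}] \, \dd t.
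\end{equation}

\begin{proposition} \label{prop:main}
For stable $(g,n)$, the polynomial $U_{g,n}$ is homogeneous of degree $6g-6+2n$. On each even class, $N^q_{g,n}$ is obtained by setting $p_k = \zq(2k)$ in an element of $\Lambda_n$, independent of $q$, of the form
\[
2^{3-2g-n} \, U_{g,n} + [\,\text{terms of degree less than } 6g-6+2n\,].
\]
\end{proposition}

\begin{proof}
Extend the grading to Laurent series in $t$ over $\Lambda_n$ by setting $\deg t = -1$. Say that $A$ has {\em top part $A'$ in degree $r$} if every monomial of $A'$ has degree $r$ and every monomial of $A - A'$ has smaller degree. Top parts multiply and their degrees add. Moreover, $\Res A \, \dd t$ then has top part $\Res A' \, \dd t$ in degree $r-1$. We make two observations.

\begin{itemize}
\item[(i)] The series $\cosh(b_j t)$ and $\sinh(b_1 t)/b_1$ have coefficients in $\Lambda_n$ and are homogeneous of degrees $0$ and $-1$. Since $\sinh t$ has top part $t$, the series $E(\sinh t)/\sinh^2 t$ has top part $E(t)/t^2$ in degree 2.

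\item[(ii)] For $\epsilon \in \{0,1\}$, we have $e^{-\epsilon t}/(1 - e^{-2t}) \in \frac{1}{2t} + \bq[[t]]$, and so
\[
\sum_{\substack{\beta \geq 1 \\ \beta \equiv \epsilon \bmod 2}} \beta^{2k+1} e^{-\beta t} = \Big( {-\frac{\dd}{\dd t}} \Big)^{2k+1} \frac{e^{-\epsilon t}}{1 - e^{-2t}} \; \in \; \frac{1}{2} \, \frac{(2k+1)!}{t^{2k+2}} + \bq[[t]].
\]
Hence, transforming one argument of an even polynomial by a sum over either parity raises the degree by 2, and acts on the top part as one half of the continuous transform.
\end{itemize}

We use induction on $2g-2+n$, the base cases being contained in Proposition~\ref{prop:residue}. Suppose that $2g-2+n \geq 2$, fix an even class, and put $c = 2^{3-2g-n}$ and $d = 6g-6+2n$. By the inductive hypothesis and (ii), $\cR_{g,n}[\tN]$ is the specialisation of a Laurent series $A$ over $\Lambda_n$ that does not depend on $q$.

To find the top part of $A$, recall that the volumes vanish when the sum of their arguments is odd. In the first term of equation~\eqref{eq:R}, this fixes the parity of $\beta + \beta'$, so two parity classes of $(\beta, \beta')$ contribute. In the other terms, it fixes the parity of each summation variable. The three types of term therefore behave as follows.
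\begin{center}
\begin{tabular}{lcccc}
\toprule
term & factor from induction & classes & factor from (ii) & degree \\
\midrule
$\tN_{g-1,n+1}$ & $2c$ & 2 & $1/4$ & $(d-4)+4$ \\
$\tN_{g_1,|I|+1} \, \tN_{g_2,|J|+1}$ & $4c$ & 1 & $1/4$ & $(d-4)+4$ \\
$\cosh(b_j t) \, \tN_{g,n-1}$ & $2c$ & 1 & $1/2$ & $(d-2)+2$ \\
\bottomrule
\end{tabular}
\end{center}
In each row, the product of the three middle entries is $c$ and the degree is $d$. So $A$ has top part $c \, \cR_{g,n}[\widehat{U}]$ in degree $d$. By equation~\eqref{eq:discrete}, $N^q_{g,n}$ is the specialisation of
\[
\Res_{t=0} \, \frac{\sinh(b_1 t)}{b_1} \, \frac{E(\sinh t)}{2 \sinh^2 t} \, A \, \dd t \; \in \; \Lambda_n.
\]
By (i) and equation~\eqref{eq:continuous}, this polynomial has top part $c \, U_{g,n}$ in degree $(-1 + 2 + d) - 1 = d$, which completes the induction.
\end{proof}

\subsection{The Weil--Petersson limit}

It remains to recognise equation~\eqref{eq:continuous} as Mirzakhani's recursion. The next lemma does this for $H$ and $H_q$ at the same time.

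\begin{lemma} \label{lem:mirzakhani}
Assign numerical values to $p_1, p_2, \ldots$, and let $H$ be a kernel that satisfies equation~\eqref{eq:moments} for the resulting values of $e_0, e_1, \ldots$. Then the recursion~\eqref{eq:mirzakhani}, started from $1$ and $\frac{1}{48} L_1^2 + \frac{1}{2} p_1$, produces the corresponding specialisations of $U_{g,n}(L_1, \ldots, L_n)$.
\end{lemma}

\begin{proof}
The right side of equation~\eqref{eq:moments} equals $\Res_{t=0} \cosh(yt) \, E(t) \, t^{-2k-3} \, \dd t$. It follows that, for polynomials $f$ that are even in each argument,
\begin{align*}
\int_0^\infty x \, H(x, L) \, f(x) \, \dd x &= \Res_{t=0} \, \cosh(Lt) \, \frac{E(t)}{t} \, \widehat{f}(t) \, \dd t, \\
\int_0^\infty \!\!\! \int_0^\infty xy \, H(x+y, L) \, f(x,y) \, \dd x \, \dd y &= \Res_{t=0} \, \cosh(Lt) \, \frac{E(t)}{t} \, \widehat{f}(t,t) \, \dd t.
\end{align*}
The first identity is immediate on monomials. The second reduces to the first by the beta integral
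\[
\int_0^u \frac{x^{2i+1}}{(2i+1)!} \, \frac{(u-x)^{2j+1}}{(2j+1)!} \, \dd x = \frac{u^{2i+2j+3}}{(2i+2j+3)!}.
\]
Now use $\cosh((L_1 + L_j)t) + \cosh((L_1 - L_j)t) = 2 \cosh(L_1 t) \cosh(L_j t)$ and write $L_i$ in place of $b_i$. The recursion~\eqref{eq:mirzakhani} becomes
\[
\frac{\partial}{\partial L_1} L_1 V_{g,n}(L_1, \LL_S) = \Res_{t=0} \, \cosh(L_1 t) \, \frac{E(t)}{2t} \, \cR_{g,n}[\widehat{V}] \, \dd t.
\]
Integrating from $0$ to $L_1$ and dividing by $L_1$ gives equation~\eqref{eq:continuous}, and the base cases agree.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:qzeta} and~\ref{thm:limit}]
By Lemma~\ref{lem:mirzakhani}, $U_{g,n}$ specialises to $V_{g,n}$ at $p_k = \zeta(2k)$. In particular it is non-zero, so Theorem~\ref{thm:qzeta} follows from Propositions~\ref{prop:residue} and~\ref{prop:main}.

Since $a_m = 2 \sinh(m\lambda/2)$, the ratio $\lambda / a_m$ is at most $1/m$ and tends to $1/m$ as $\lambda \to 0$. By dominated convergence, $\lambda^{2k} \zq(2k) \to \zeta(2k)$. Put $d = 6g-6+2n$. If $Q \in \Lambda_n$ is homogeneous of degree $r$, then
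\[
\lambda^d \, Q \Big( \frac{L_1}{\lambda}, \ldots, \frac{L_n}{\lambda} \Big) \Big|_{p_k = \zq(2k)} = \lambda^{d-r} \, Q(L_1, \ldots, L_n) \Big|_{p_k = \lambda^{2k} \zq(2k)}.
\]
So the lower degree terms in Proposition~\ref{prop:main} tend to zero, while the top part tends to $2^{3-2g-n} V_{g,n}$. The convergence is coefficientwise and hence locally uniform, which proves Theorem~\ref{thm:limit}.
\end{proof}

The $q$-zeta values satisfy algebraic relations, because they are quasimodular forms~\cite{alf-bec26}. Such relations cannot lower the degree in Theorem~\ref{thm:qzeta}, since an expression of smaller degree would force the limit in Theorem~\ref{thm:limit} to be zero.

\section{Top degree terms} \label{sec:top}

To apply Lemma~\ref{lem:mirzakhani} to $V^q_{g,n}$, we need the moments of $H_q$. Do and Norbury computed them in~\cite{do-nor25a}, using an infinite partial fraction expansion taken from work of Andrews together with a contour estimate. We give a proof that uses only a finite expansion.

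\begin{lemma} \label{lem:Hq}
The kernel $H_q$ satisfies equation~\eqref{eq:moments}, with $e_i$ the coefficient of $t^{2i}$ in $E_q(t)$.
\end{lemma}

\begin{proof}
By equation~\eqref{eq:Hq}, the coefficient of $y^{2j}/(2j)!$ in the integral is
\[
\sum_{m=1}^\infty c_m \Big( \frac{a_m}{2} \Big)^{2j} \int_0^\infty \frac{x^{2k+1}}{(2k+1)!} \, e^{-a_m x/2} \, \dd x = \sum_{m=1}^\infty c_m \Big( \frac{2}{a_m} \Big)^{2(k+1-j)}.
\]
The factor $q^{m^2/2}$ in $c_m$ makes these sums and integrals absolutely convergent. Setting $e_i = 0$ for $i < 0$, it suffices to prove that
\begin{equation} \label{eq:qidentity}
\sum_{m=1}^\infty c_m \Big( \frac{2}{a_m} \Big)^{2i} = e_i \qquad \text{for all integers } i.
\end{equation}

Consider the partial fraction expansion
\[
\prod_{m=1}^M \frac{1}{1 - 4t^2/a_m^2} = \sum_{m=1}^M \frac{c_{m,M}}{1 - 4t^2/a_m^2}, \qquad \text{where } c_{m,M} = \prod_{\substack{1 \leq j \leq M \\ j \neq m}} \frac{a_j^2}{a_j^2 - a_m^2}.
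\]
Expanding at $t = 0$ shows that, for $i \geq 0$, the sum $\sum_{m=1}^M c_{m,M} (2/a_m)^{2i}$ is the coefficient of $t^{2i}$ in the product. This coefficient tends to $e_i$ as $M \to \infty$. Expanding at $t = \infty$, where the product is $O(t^{-2M})$, shows that the same sum is zero for $-M < i < 0$.

Define $a_j = q^{-j/2} - q^{j/2}$ for all integers $j$, so that $a_{-j} = -a_j$ and $a_j^2 - a_m^2 = a_{j-m} \, a_{j+m}$. Cancelling common factors gives
\[
c_{m,M} = (-1)^{m-1} \frac{a_{2m}}{a_m} \prod_{j=M-m+1}^{M} \frac{a_j}{a_{j+m}} = c_m \prod_{j=M-m+1}^{M} \frac{1 - q^j}{1 - q^{j+m}}.
\]
The last product lies between 0 and 1 and, for fixed $m$, tends to 1 as $M \to \infty$. Equation~\eqref{eq:qidentity} now follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
By Lemmas~\ref{lem:mirzakhani} and~\ref{lem:Hq}, $U_{g,n}$ specialises to $V^q_{g,n}$ at $p_k = \zq(2k)$. The theorem is then a restatement of Proposition~\ref{prop:main}.
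\end{proof}

\appendix

\section{The case \texorpdfstring{$(g,n) = (1,2)$}{(g,n) = (1,2)}} \label{app:example}

Write $s = \sinh t$. The sum of $\beta e^{-\beta t}$ over positive even $\beta$ is $1/(2s^2)$, and over positive odd $\beta$ it is $\cosh t/(2s^2)$. The base cases of Proposition~\ref{prop:residue} give
\[
\tN_{1,1}(t) = \frac{1}{16 s^4} + \frac{\zq(2)}{4 s^2}, \qquad
\tN_{0,3}(t, t; b_2) =
\begin{cases}
(1 + \cosh^2 t)/(4 s^4), & b_2 \text{ even}, \\
\cosh t/(2 s^4), & b_2 \text{ odd}.
\end{cases}
\]
For $b_1 + b_2$ even, equation~\eqref{eq:discrete} therefore reads
\[
N^q_{1,2}(b_1, b_2) = \Res_{t=0} \, \frac{\sinh(b_1 t)}{b_1} \, \frac{E_q(s)}{2 s^2} \Big[ \tN_{0,3}(t, t; b_2) + 2 \cosh(b_2 t) \, \tN_{1,1}(t) \Big] \dd t.
\]
Substituting equation~\eqref{eq:E} and the expansions
\[
s^{-6} = t^{-6} \big( 1 - t^2 + \tfrac{8}{15} t^4 + \cdots \big), \qquad s^{-4} = t^{-4} \big( 1 - \tfrac{2}{3} t^2 + \cdots \big), \qquad s^{-2} = t^{-2} (1 + \cdots)
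\]
yields equation~\eqref{eq:example}, including both constants $\frac{1}{12}$ and $\frac{5}{96}$. In both parity classes, $\tN_{0,3}$ has top part $1/(2t^4)$. Keeping only top parts gives one half of
\[
U_{1,2}(b_1, b_2) = \frac{1}{192} (b_1^2 + b_2^2)^2 + \frac{1}{2} p_1 (b_1^2 + b_2^2) + 7 p_1^2 + 5 p_2.
\]

\end{document}
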